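\documentclass[aps,onecolumn,groupedaddress]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\res}{\operatorname{res}}
\begin{document}

\title{Integrable soft triangular billiards: three arbitrary masses with arbitrary interactions on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when three particles on a ring, or equivalently one particle in a soft triangular billiard, have an extra integral that is polynomial in the momenta. The masses and the degree of the integral are arbitrary, and the three pair potentials are unrelated non-polynomial analytic functions. An integral with constant leading coefficients exists exactly when the masses are equal and the interaction is of Toda, Weierstrass or Calogero type. For impenetrable particles and for steep walls, no condition on the leading coefficients is needed. Walls of finite height, such as the error function and the arctangent, have no extra polynomial integral for any masses and any softness.
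\end{abstract}

\maketitle

{\bf Three particles on a ring move like one particle in a triangle whose angles are set by the masses. When the collisions are softened, the profile of the walls starts to matter. Simulations show regular motion for exponential walls and equal masses, and chaos in the other cases that have been tried. Here all non-polynomial analytic profiles are treated at once. A polynomial conservation law of any degree forces a functional equation on the three walls. Its analysis leaves a short list of integrable soft triangles, all of them equilateral.}

\section{Introduction}

Three hard particles on a ring are equivalent to a triangular billiard \cite{GM,CP}. Oliveira, Emidio and Beims \cite{OEB} extended this equivalence to soft interactions and proposed walls whose forces tend to $\delta$-functions. Their Poincar\'e sections suggest that integrability requires equal masses, equal softness and exponential walls.

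Earlier analytical work restricts either the potential or the integral. For the Toda ring \cite{Henon}, unequal masses were studied numerically \cite{CF} and by the Painlev\'e test \cite{BSV}. Kozlov and Treshchev \cite{KT} classified the sums of real exponentials with polynomial integrals of any degree. Arbitrary degree has also been reached for smooth periodic interactions \cite{Kozlov,DKT}, for the collinear Newtonian problem \cite{Combot}, and for quantum systems with inverse-square singularities \cite{Taniguchi}. For unrestricted potentials one usually prescribes the leading terms of the integrals \cite{Oshima}. With three equal masses, the standard cubic term leads to a functional equation solved by Buchstaber and Perelomov \cite{BP} and by Braden and Byatt-Smith \cite{BB}. Recently Kaloshin, Koval and Tsodikovich \cite{KKT} proved a rigidity result for deformations of the three-particle Toda lattice.

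In this paper the masses, the three potentials and the degree are all free. The potentials are not assumed to be even, periodic, meromorphic or close to an integrable case.

Section~\ref{sec:rev} recalls the soft triangle and collects general properties of its integrals. Section~\ref{sec:main} states the results and derives the functional equation. Sections~\ref{sec:exp} and \ref{sec:gen} treat exponential and general analytic walls. Section~\ref{sec:hard} removes the condition on the leading coefficients for three classes of walls, and Section~\ref{sec:con} concludes.

\section{Revisiting the soft triangle}
\label{sec:rev}

On a ring of length $L$ the gaps are $s_1=q_3-q_2$, $s_2=q_1-q_3+L$ and $s_3=q_2-q_1$. Let $V_i(s_i)$ be the pair potentials, with the softness parameters absorbed in them. In mass-weighted coordinates, with the centre of mass removed \cite{OEB},
\begin{equation}
H=T+V,\qquad T=\tfrac12|p|^2,\qquad V=\sum_{i=1}^3V_i(s_i),\qquad s_i=n_i\cdot x+\text{const},
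\end{equation}
where $x,p\in\R^2$ and, for $\{i,j,l\}=\{1,2,3\}$,
\begin{equation}
n_1+n_2+n_3=0,\qquad n_i\cdot n_j=-\frac1{m_l},\qquad n_i\cdot n_i=\frac1{m_j}+\frac1{m_l}.
\label{gram}
\end{equation}
In particular the triangle is acute. We write $\{A,B\}=A_p\cdot B_x-A_x\cdot B_p$, $X=\{T,\cdot\}=p\cdot\partial_x$, $p^\perp=(-p_2,p_1)$ and $J=x\cdot p^\perp$. The dot product is extended bilinearly to $\C^2$.

An \emph{integral} is a polynomial in $p$, with smooth coefficients on a connected open set $\Omega$, that commutes with $H$. It is \emph{extra} if it is not a polynomial in $H$. After taking its even or odd part and subtracting a polynomial in $H$, an extra integral has the form $F=F_0+F_1+\cdots$. Here $F_j$ is homogeneous of degree $d-2j$ in $p$,
\begin{equation}
XF_0=0,\qquad XF_{j+1}=\nabla V\cdot\partial_pF_j,
\label{rec}
\end{equation}
and the \emph{symbol} $K=F_0$ is not a constant multiple of $|p|^d$. We always use this form. The symbol is \emph{constant} if $K=P(p)$ does not depend on $x$. Four general properties will be used.

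(i) The solutions of $XK=0$ that are homogeneous of degree $e$ in $p$ are the forms of degree $e$ in $p_1,p_2,J$ (see, e.g., \cite{PW}).

(ii) By (i), $X$ is injective on polynomials that are homogeneous of degree $e$ in $p$ and $e+1$ in $x$. So for any $G$ of degree $e$ in $p$, the $x$-derivatives of $G$ of order $e+1$ are linear combinations of those of $XG$ of order $e$. The $D$-jet $Y$ of the coefficients of an integral of degree at most $D$ therefore obeys a linear system $\partial_jY=A_jY$, with $A_j$ affine in finitely many derivatives of $V$. For analytic $V$, integrals are thus analytic and continue along every path in $\C^2$ along which $V$ continues.

(iii) The dimension of the space of local integrals of degree at most $D$ is unchanged by $V(x)\mapsto aV(bx+c)+\text{const}$, with $a,b\in\C\setminus\{0\}$ and $c\in\C^2$. To see this, replace $F_j$ by $a^jF_j(bx+c,p)$. The dimension cannot drop in a limit of potentials that is uniform on a ball in $\C^2$. Indeed, the spaces of initial jets have a limit point in the Grassmannian, and the solutions of the systems in (ii) converge. Polynomials in $H$ always contribute the same dimension, so \emph{such limits inherit an extra integral}.

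(iv) Let $(s,t)$ be orthonormal coordinates, let $U(s)$ be nonconstant, and put $h=p_s^2/2+U$. Every polynomial in the momenta is uniquely $G=a+p_sb$, where $a,b$ are polynomials in $h,p_t$ with coefficients depending on $s,t$. With derivatives taken at fixed $h$,
\begin{equation}
\{T+U,G\}=p_s(a_s+p_tb_t)+2(h-U)b_s-U'b+p_ta_t .
\label{one}
\end{equation}
Dropping the $t$-derivatives gives $\{h,G\}$. If $\{h,G\}=0$, then $a_s=0$ and $(h-U)b^2$ is independent of $s$. The latter polynomial vanishes at $h=U(s)$ for every $s$, so $b=0$. Hence $G$ depends only on $h,p_t,t$.

\section{The integrable soft triangles}
\label{sec:main}

\subsection{Results}

For a discrete subgroup $\Lambda\subset\C$ let
\[
\wp_\Lambda(s)=s^{-2}+\sum_{0\ne a\in\Lambda}\big[(s-a)^{-2}-a^{-2}\big].
\]
Ranks $0$, $1$ and $2$ give the inverse square, the $1/\sin^2$ or $1/\sinh^2$ potential, and the Weierstrass function. Adding $Bs+C_i$ to $V_i$, with a common $B$, changes $H$ by a constant. Potentials are listed modulo such terms.

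\begin{theorem}
\label{th1}
Let $m_1,m_2,m_3>0$, and let $V_1,V_2,V_3$ be real-analytic on intervals, none of them a polynomial. An extra integral with constant symbol exists on some $\Omega$ if and only if $m_1=m_2=m_3$ and one of the following holds for $i=1,2,3$:
\[
\text{\rm(T)}\ \ V_i=A_ie^{\lambda s};\qquad
\text{\rm(W)}\ \ V_i=\gamma\wp_\Lambda(s-b_i);\qquad
\text{\rm(C)}\ \ V_i=\frac{\gamma}{(s-b_i)^{2}}+\gamma'(s-b_i)^2 .
\]
Here $b_1+b_2+b_3=L$. The constants may be complex provided the $V_i$ are real.
\end{theorem}

The second theorem makes no assumption on the symbol.

\begin{theorem}
\label{th2}
Let $m_1,m_2,m_3>0$.

{\rm(a) Impenetrable particles.} Let each $V_i$ be analytic on $(0,L)$ and tend to $+\infty$ at $0$, and let $\Omega=\{s_1,s_2,s_3>0\}$. An extra integral exists if and only if the masses are equal and $V_i=\gamma\wp_\Lambda(s)$ with $L\in\Lambda$.

{\rm(b) Steep walls.} Let each $V_i$ be analytic on $\R$ and not a polynomial, and let $\Omega=\R^2$. Suppose that $V_1(s)/|s|^N\to+\infty$ as $s\to-\infty$ for every $N$, and that $V_2',V_3'$ are bounded as $s\to+\infty$. An extra integral exists if and only if the masses are equal and {\rm(T)} holds.

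{\rm(c) Walls of finite height.} Let each $V_i$ be smooth on $\R$, with finite and different limits at $\pm\infty$, and let $\Omega=\R^2$. There is no extra integral.
\end{theorem}

Part (a) excludes repulsive Coulomb and Yukawa forces and Lennard-Jones forces. Part (b) excludes Morse forces, and Toda forces with unequal masses or unequal softness. Part (c) covers every smooth profile with an integrable force that scales to a $\delta$-function, including the error function and the arctangent of \cite{OEB}.

The systems in Theorem~\ref{th1} are known to be integrable. With unit masses and particle momenta $P_i$,
\[
\frac{d}{dt}\Big(P_1P_2P_3-\sum_iP_iV_i\Big)=-\sum_{\rm cyclic}V_1(V_3'-V_2').
\]
This vanishes for (T), and for (W) by the addition theorem \cite{BB}. For (C), the Calogero system in a harmonic trap, there are two cubic traces with leading term $\sum P_i^3$ that evolve by reciprocal exponential factors \cite{OP}. Their product is an integral with symbol $(\sum P_i^3)^2$. The rest of the paper proves necessity.

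\subsection{A functional equation for the walls}

The following is a local version of the second-order perturbation argument used on tori and for exponentials \cite{KT,DKT}. Put $\omega_i=n_i\cdot p$, $\Pi=\omega_1\omega_2\omega_3$ and $v_i=m_iV_i$, and let $u_i$ be a primitive of $v_i$. Let $\mathcal A$ be the algebra of polynomials in $p$ and $1/\Pi$ with smooth coefficients.

The function $\chi=\sum u_i/(m_i\omega_i)$ satisfies $X\chi=V$. Apply $\exp(\varepsilon\{\chi,\cdot\})$ to the commuting pair $T+\varepsilon V$ and $\sum\varepsilon^jF_j$. The first becomes $T+\frac12\varepsilon^2\{\chi,V\}+O(\varepsilon^3)$, so the terms of order $\varepsilon^2$ give $\{K,\{\chi,V\}\}\in X\mathcal A$. Since $X(u_iV_j)=\omega_iv_iV_j+\omega_ju_iV_j'$,
\[
\{\chi,V\}=-\sum_{i,j}\frac{(n_i\cdot n_j)\,u_iV_j'}{m_i\omega_i^2}
\equiv\sum_{i,j}\frac{(n_i\cdot n_j)V_iV_j}{\omega_i\omega_j}\pmod{X\mathcal A}.
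\]
The terms with $i=j$ lie in $X\mathcal A$, and $\{K,\cdot\}$ commutes with $X$. By (\ref{gram}),
\[
\{K,Z\}\in X\mathcal A,\qquad Z=\sum_{i<j}\frac{v_iv_j}{\omega_i\omega_j}.
\]
For a polynomial $g=\sum g_\alpha(x)p^\alpha$ put $\mathcal Sg=\sum(\partial_x^\perp)^\alpha g_\alpha$. Then $\mathcal SX=0$, so for large $M$
\begin{equation}
\mathcal S\big(\Pi^M\{K,Z\}\big)=0.
\label{obs}
\end{equation}

Let $D_i=n_i\cdot\partial_x^\perp$ be the derivative along wall $i$. We have $D_is_i=0$ and $D_is_j=-D_js_i=\pm\kappa$ for one constant $\kappa\neq0$. Thus $D_iD_j(u_iu_j)=-\kappa^2v_iv_j$. For a constant symbol $P$, Eq.~(\ref{obs}) becomes
\begin{equation}
R(\partial_x)\,(u_1u_2+u_2u_3+u_3u_1)=0,
\label{FE}
\end{equation}
with $R(\xi)=\Pi(\xi^\perp)^M\,\xi\cdot\nabla P(\xi^\perp)$. This homogeneous polynomial is nonzero because $P$ is not rotation invariant. The case $R=D_1D_2D_3$ is the equation of \cite{BP,BB}. Here $R$ is unknown and has arbitrary degree.

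Multiplying by powers of the $D_i$, we may assume that each $D_i$ divides $R$ exactly $k\ge1$ times. In the next two sections we shift arguments so that $s_i=n_i\cdot x$ and $0\in\Omega$, and we use the complex changes in (iii) freely.

\section{Exponential walls}
\label{sec:exp}

An \emph{exponential polynomial} is a finite sum of polynomials times complex exponentials. In this section
\[
V=\sum_{\beta\in\Delta}V_\beta,\qquad V_\beta=\pi_\beta(x)e^{\beta\cdot x},
\]
where $\Delta\subset\C^2$ is finite and contains $0$. Each $\beta\ne0$ is a multiple of some $n_i$, and $\pi_\beta$ is then a nonzero polynomial in $s_i$. We assume that an extra integral exists, with any symbol.

\subsection{One dominant exponential}

Let $\alpha\ne0$ be a vertex of the convex hull of $\Delta$ in $\C^2=\R^4$. Call $\beta\in\Delta\setminus\{\alpha\}$ \emph{simple} if $\beta-\alpha$ is not a sum of two or more vectors $\beta'-\alpha$ with $\beta'\in\Delta\setminus\{\alpha\}$. Put
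\[
c_\alpha(\beta)=-2\,\frac{\alpha\cdot\beta}{\alpha\cdot\alpha}.
\]
The next lemma extends the integrality condition of \cite{KT} to complex exponents and polynomial coefficients.

\begin{lemma}
\label{vertex}
The symbol is constant and invariant under the reflection along $\alpha$. If $\beta$ is simple and not parallel to $\alpha$, then $c_\alpha(\beta)$ is a nonnegative integer. If that integer is odd, then $\pi_\alpha$ is constant.
\end{lemma}

\begin{proof}
By (\ref{rec}), (ii) and induction, $F_j$ is an exponential polynomial whose exponents are sums of $j$ elements of $\Delta$. Let $F^0$ and $F^1$ collect, from all $F_j$, the terms with exponents $j\alpha$ and $(j-1)\alpha+\beta$ respectively. Since $\alpha$ is a vertex and $\beta$ is simple,
\[
\{T+V_\alpha,F^0\}=0,\qquad \{T+V_\alpha,F^1\}+\{V_\beta,F^0\}=0.
\]
We use (\ref{one}) with $U(s)=V_\alpha$.

The function $F^0$ is a polynomial in $t$, say of degree $r$. By (iv) its leading coefficient is some $\Phi(h,p_t)\neq0$. If $r\geq1$, the next coefficient $a+p_sb$ satisfies $2(h-U)b_s-U'b=-rp_t\Phi$. So $b\ne0$, and its term $b^*$ with the highest exponent $j\alpha$, $j\geq0$, satisfies $2Ub^*_s+U'b^*=0$. Then $U(b^*)^2$ is independent of $s$ although its exponent is $(2j+1)\alpha$, which is impossible. Thus $F^0=\Phi(h,p_t)$ and $K=\Phi(p_s^2/2,p_t)$. This proves the first claim.

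Now write $F^1-\Phi_hV_\beta=a+p_sb$. Its bracket with $T+U$ is $B\,\partial_tV_\beta$, where $B=\Phi_{p_t}-p_t\Phi_h$. We have $B\ne0$ because $K$ is not a function of $|p|^2$. Eliminating $b$ in (\ref{one}) gives
\[
2(h-U)a_{ss}-U'a_s-p_t^2a_{tt}=-p_tB\,\partial_t^2V_\beta\ne0.
\]
Let $a^*$ be the term of $a$ with the highest exponent $\beta+j\alpha$, $j\ge0$. Then $2Ua^*_{ss}+U'a^*_s=0$, so $U(a^*_s)^2$ is independent of $s$. If $a^*_s=0$, then $c_\alpha(\beta)=2j$. Otherwise $c_\alpha(\beta)=2j+1$ and $\pi_\alpha$ is constant.
\end{proof}

For $\alpha=n_1$ and $\beta=-n_2$, Eq.~(\ref{gram}) gives $c_\alpha(\beta)<0$. Hence
\begin{equation}
Ae^{s_1}+A'e^{-s_2}\ \text{ has no extra integral if } AA'\ne0 .
\label{corner}
\end{equation}

\subsection{Masses and softness}

Suppose now that each $V_i$ is an exponential polynomial whose set $\Sigma_i$ of nonzero exponents is nonempty. An element $\alpha\in\Delta$ of largest Hermitian norm is a vertex. After relabelling and a complex dilation, $\alpha=n_1$. Write $c=c_\alpha$.

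The quantity $\operatorname{Re}c(\beta)+2$ is additive in $\beta-\alpha$ and positive on $\Delta\setminus\{\alpha\}$. So every $\beta-\alpha$ is a sum of vectors $\beta'-\alpha$ with $\beta'$ simple. If $\beta$ is not parallel to $n_1$, then $0<|c(\beta)|<2$. Simple nonparallel elements therefore have $c=1$. As $\operatorname{Re}c(\beta)+2<4$, the sum for a nonparallel $\beta$ contains exactly one of them, say $\mu n_2$, and $c=1$ gives $\mu>0$. If the sum had further terms, then $\beta=\mu n_2+\delta n_1$ with $\operatorname{Re}\delta<0$. This vector is parallel to neither $n_2$ nor $n_3$. Thus every nonparallel element is simple and has $c=1$:
\[
\Sigma_2=\{\mu_2\},\qquad\Sigma_3=\{\mu_3\},\qquad \mu_j=\frac{m_2+m_3}{2m_j}.
\]

Assume $m_2\le m_3$, so that $\mu_3\le1\le\mu_2$. The functional $an_1+bn_2\mapsto\operatorname{Re}b$ shows that $\alpha'=\mu_2n_2$ is a vertex. It also shows that each $\lambda n_1$ with $\lambda\in\Sigma_1$ is simple for $\alpha'$, and that $\mu_3n_3$ is simple for $\alpha'$ if $\mu_3<\mu_2$. We have
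\[
c_{\alpha'}(\lambda n_1)=\frac{\lambda}{\mu_2}\,\frac{2m_1}{m_1+m_3},\qquad
c_{\alpha'}(\mu_3n_3)=\frac{\mu_3}{\mu_2}\,\frac{2m_3}{m_1+m_3}.
\]
For $\lambda=1$ the first number is an integer in $(0,2)$. It equals $1$, so $m_1\ge m_3$. If $\mu_3<\mu_2$, the second number lies in $(0,1)$, contradicting Lemma~\ref{vertex}. Hence $\mu_2=\mu_3=1$ and $m_1=m_2=m_3$.

Every $\lambda\in\Sigma_1$ is now a positive integer with $|\lambda|\le1$. So $\Delta=\{0,n_1,n_2,n_3\}$, and each $n_i$ can play the role of $\alpha$. The last claim of Lemma~\ref{vertex} gives
\[
V=\sum_iA_ie^{s_i}+Q(x),\qquad Q\text{ a polynomial}.
\]

\subsection{The polynomial part}

Let $\Gamma=\{z\in\C^2:\ n_i\cdot z\in2\pi i\mathbb Z\text{ for all }i\}$. This lattice is Zariski dense.

First let $Q=a\cdot x$ with $a\ne0$, assuming only that $A_1A_2\ne0$. Take an extra integral of least degree $d$. By Lemma~\ref{vertex} its symbol $P$ is constant and invariant under the symmetry group of the equilateral triangle, which acts irreducibly on $\C^2$. For $z\in\Gamma$, the difference $F(x+z,p)-F(x,p)$ is an integral of lower degree, hence a polynomial in $H$. So the term $E$ of $F_1$ with exponent $0$ is $\Gamma$-periodic modulo multiples of $|p|^{d-2}$, and exactly periodic if $d$ is odd. Periodic polynomials are constant. Therefore $a\cdot\nabla P=XE$ is divisible by $|p|^{d-2}$ for even $d$, and vanishes for odd $d$. By irreducibility the same holds for both components of $\nabla P$. By Euler's identity, $P$ is zero or is $|p|^{d-2}$ times an invariant quadratic form. Thus $P$ is a multiple of $|p|^d$, a contradiction.

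Next let $Q$ have degree $e\ge2$ and top part $Q_e$. Choose $z\in\Gamma$ with $a=\nabla Q_e(z)\ne0$, and $x_*$ with $n_1\cdot x_*=n_2\cdot x_*=1$. Translate by $nz+(e-1)(\log n)x_*$, subtract a constant and divide by $n^{e-1}$. As $n\to\infty$ the potential tends to $A_1e^{s_1}+A_2e^{s_2}+a\cdot x$, which we have just excluded. By (iii), $Q$ is constant.

Finally, a sum $\sum\pi_i(s_i)$ is constant only if $\pi_i=Bs+C_i$, as one sees by applying $D_jD_l$. So exponential polynomials lead to equal masses and (T).

\section{General analytic walls}
\label{sec:gen}

We now assume the hypotheses of Theorem~\ref{th1} and an extra integral with constant symbol. For functions of one variable, $f\simeq g$ means that $f-g$ is a polynomial.

\subsection{Continuation to the complex plane}

\begin{lemma}
\label{mero}
The $u_i$ are meromorphic on $\C$, with simple poles only. If $u_l$ has a pole at $a$, then $v_i(s)\simeq v_j(-a-s)$, where $\{i,j,l\}=\{1,2,3\}$.
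\end{lemma}

\begin{proof}
Write $R=R_1D_1^k$ and $G=D_1^k(u_2+u_3)$. Since $D_2G$ is a nonzero multiple of $u_3^{(k+1)}$, we have $G\not\equiv0$. Equation (\ref{FE}) reads
\begin{equation}
R_1(u_1G)=-R(u_2u_3),
\label{u1G}
\end{equation}
and the lines $s_1=\text{const}$ are noncharacteristic for $R_1$.

We use Zerner's continuation argument \cite[Sec.~9.4]{Hor}. Let $u_2,u_3$ be holomorphic near a point $x_0$ with $s_1(x_0)=a$, and let $u_1$ be holomorphic at points $a'$ arbitrarily close to $a$. The Cauchy data of $u_1G$ on $s_1=a'$ are holomorphic in a disc of fixed radius. By the linear Cauchy--Kovalevskaya theorem, the solution of (\ref{u1G}) is holomorphic in a ball whose radius depends neither on $a'$ nor on the size of the data. So $u_1G$ extends holomorphically to $x_0$, and $u_1$ extends meromorphically to $a$.

Suppose all $u_i$ are meromorphic for $|s|<\rho$, and let $|a|=\rho$. We can choose $x_0$ with $s_2,s_3$ close to $-a/2$ and away from poles. Thus $u_1$ extends to a larger disc, and so do $u_2$ and $u_3$. Hence all three are meromorphic on $\C$.

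If $a$ is a pole of $u_1$, then $u_1G$ is still holomorphic at generic points of $s_1=a$. So $G$ vanishes on this line, which says that $u_2(s)+u_3(-a-s)$ is a polynomial. The zero is generically simple by the formula for $D_2G$, so the pole is simple.
\end{proof}

Suppose that two of the $v_i$ have poles. After a translation both have a pole at $0$, and by Lemma~\ref{mero} so does the third. The relations at $a=0$ give $v_1\simeq v_2\simeq v_3$ and $v_1(s)\simeq v_1(-s)$. Each pole $a$ then gives $v_1(s+a)\simeq v_1(s)$. So the poles form a discrete group $\Lambda$. They are double and have no residue, whence
\begin{equation}
v_i\simeq\gamma\wp_\Lambda+f,\qquad \gamma\neq0,\quad f\text{ entire},\quad f(s+a)\simeq f(s)\ \text{ for } a\in\Lambda .
\label{struct}
\end{equation}

\subsection{Finitely many poles}

We need a vector form of the Wiman--Valiron estimates \cite{Hayman}.

\begin{lemma}
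\label{WV}
Let $f_i$ be finitely many entire functions, not all polynomials, and let $M(r)=\max_i\max_{|s|=r}|f_i(s)|$. There are $r_n,\nu_n\to\infty$ such that, with $M_n=M(r_n)$ and for every $A>0$,
\[
r_n^A+\nu_n^A=o(M_n),\qquad \frac{M(r_ne^{\tau/\nu_n})}{M_n}\to e^\tau,\qquad
M(r_n-1)=O\big(M_n(1+\nu_n/r_n)^{-A}\big).
\]
The limit is locally uniform in $\tau\in\R$. If $|a_n|=r_n$, then along a subsequence $f_i(a_n+a_nz/\nu_n)/M_n\to C_ie^z$ locally uniformly in $z\in\C$.
\end{lemma}

\begin{proof}
The function $B(t)=\log M(e^t)$ is convex, and its right derivative $\nu$ increases to infinity. Since $\int^\infty\nu B^{-2}dt<\infty$, we have $\nu\le B^2$ outside a set of finite measure. The function $1/\nu$ has finite variation near infinity. By the Hardy--Littlewood maximal inequality, for each $n$ the bound
\[
|1/\nu(t+y)-1/\nu(t)|\le|y|/n\qquad(|y|\le1)
\]
holds for large $t$ outside a set of finite measure. Choose $t_n\to\infty$ with both properties, and put $r_n=e^{t_n}$ and $\nu_n=\nu(t_n)$. The first two claims follow. Integration also gives $B(t_n)-B(t_n-y)\ge n\log(1+\nu_ny/n)$ for $0\le y\le1$, and $y=1/r_n$ yields the third. Finally, the rescaled functions form a normal family. Their limits are bounded by $|e^z|$, so Liouville's theorem applies.
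\end{proof}

\begin{lemma}
\label{finite}
If the $u_i$ have finitely many poles and are not all rational, then they are all exponential polynomials.
\end{lemma}

\begin{proof}
We pass to subsequences freely. Apply Lemma~\ref{WV} to the entire parts $f_i$ of the $u_i$. Relabel so that $|f_1(a_n)|=M_n$ with $|a_n|=r_n$, and put $\lambda_n=\nu_n/a_n$. Then
\[
u_1(a_n+z/\lambda_n)/M_n\to C_1e^z,\qquad u_2(-a_n+z/\lambda_n)/M_n\to C_2e^{-z},\qquad |C_1|=1 .
\]

\emph{Step 1: $C_2=0$.} We have $|z/\lambda_n|=o(r_n)$, so $f_3(z/\lambda_n)=o(M_n)$. Away from finitely many $z$, the polar part of $u_3(z/\lambda_n)$ is $O(|\lambda_n|)=o(M_n)$. Let $x_n$ be the point with $(s_1,s_2,s_3)=(a_n,-a_n,0)$. On a suitable ball,
\[
\frac{V(x_n+x/\lambda_n)}{\lambda_nM_n}\to\frac{C_1}{m_1}e^{s_1}-\frac{C_2}{m_2}e^{-s_2}.
\]
By (iii) and (\ref{corner}), $C_2=0$.

\emph{Step 2: $u_3$ is an exponential polynomial.} Let $N=\deg R$, and let $D$ be the derivative with $Ds_1=1$, $Ds_2=0$, $Ds_3=-1$. Choose a polynomial $\phi_n\ne0$ of degree at most $N+1$ that satisfies the $N+1$ linear conditions
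\[
[\phi_n(D)u_1^{(j)}](a_n)=0,\qquad 0\le j\le N.
\]
Then $\phi_n(D)R(u_1u_2)$ vanishes on the line $s_1=a_n$. Parametrize this line by $s=s_3$. Equation (\ref{FE}) gives
\begin{equation}
\mathcal L_n(d/ds)\,u_3=-\phi_n(D)R(u_2u_3),\qquad
\mathcal L_n(\zeta)=\big[\phi_n(\partial-\zeta)\,R(n_1\partial+\zeta n_3)\,u_1\big](a_n),
\label{elim}
\end{equation}
where $\partial=d/ds_1$. The polynomial $\mathcal L_n$ has degree at most $2N+1$. We show that, on some fixed disc, the right side of the first equation is $o(\|\mathcal L_n\|)$.

Suppose $\lambda_n\to\lambda\in\C$. Normalize so that $\phi_n\to\phi\ne0$. Because $D_3$ divides $R$ exactly $k$ times, $\widetilde R(\lambda,\zeta)=\lambda^{-k}R(\lambda n_1+\zeta n_3)$ is a polynomial in which $\zeta^{N-k}$ has a nonzero constant coefficient. Since $u_1^{(j)}(a_n)=(C_1+o(1))\lambda_n^jM_n$,
\[
\mathcal L_n(\zeta)/(\lambda_n^kM_n)\to C_1\phi(\lambda-\zeta)\widetilde R(\lambda,\zeta)\not\equiv0 .
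\]
Only derivatives $u_2^{(j)}(-a_n-s)$ with $j\ge k$ occur in (\ref{elim}). By Step 1 they are $o(|\lambda_n|^jM_n)$ for bounded $s$, which proves the claim in this case.

Suppose instead $\lambda_n\to\infty$. Normalize so that $\phi_n(\lambda_n\,\cdot)\to\phi\ne0$. The coefficients of $\phi_n$ are then bounded, and
\[
\mathcal L_n(\lambda_n\zeta)/(\lambda_n^NM_n)\to C_1\phi(1-\zeta)R(n_1+\zeta n_3)\not\equiv0 .
\]
Hence $\|\mathcal L_n\|\ge\text{const}\cdot M_n|\lambda_n|^{-N-1}$. Let $a_n/r_n\to e^{i\varphi}$. On the disc $|s+3e^{i\varphi}|<1$ we have $|a_n+s|\le r_n-2+o(1)$. By Lemma~\ref{WV} and Cauchy's estimate, $u_2^{(j)}(-a_n-s)=O(M_n|\lambda_n|^{-A})$ there for every $A$. This proves the claim on any smaller closed disc free of poles of $u_3$.

In both cases a limit of $\mathcal L_n/\|\mathcal L_n\|$ is a nonzero operator with constant coefficients that annihilates $u_3$.

\emph{Step 3: the other two walls.} Now $u_1u_3$ and $u_2u_3$ are annihilated by nonzero operators with constant coefficients. By (\ref{FE}), so is $u_1u_2$. The derivatives of $u_1$ or of $u_2$ are therefore linearly dependent. After relabelling, $u_2$ and $u_3$ are exponential polynomials.

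Then $u_1G$ is annihilated by a nonzero polynomial in $D_1$. By (\ref{u1G}) it is also annihilated by $R_1$ times a nonzero polynomial in $D_2$. These two operators are coprime, so they generate an ideal of finite codimension, and $u_1G$ is an exponential polynomial. Take an exponent $\mu\ne0$ of $u_2$. In the variables $(s_1,s_2)$, the highest term $s_2^je^{\mu s_2}$ of $G$ has a coefficient $b+b'e^{\mu s_1}\not\equiv0$. So $E=(b+b'e^{\mu s})u_1$ is an exponential polynomial.

If $bb'=0$ we are done. Otherwise divide: $E=(b+b'e^{\mu s})E_1+E_2$, where the exponents of $E_2$ are distinct modulo $\mu\mathbb Z$. Since $u_1$ has finitely many poles, $E_2$ vanishes at all but finitely many points of a progression $s_0+2\pi i\mathbb Z/\mu$. This forces $E_2=0$, so $u_1=E_1$.
\end{proof}

The exponential polynomials were treated in Section~\ref{sec:exp}. If all $u_i$ are rational, then each has a pole, and (\ref{struct}) holds with $\Lambda=\{0\}$ and $f$ a polynomial.

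\subsection{Infinitely many poles}

After relabelling and a change as in (iii), $v_3$ has poles at $0$ and $2\pi i$. Lemma~\ref{mero} gives $v_2(-s)\simeq v_1(s)\simeq v_1(s+2\pi i)$. If $v_1$ has poles, translate along wall 3 to obtain (\ref{struct}) with $2\pi i\in\Lambda$. If it has none, put $f=v_1$. In either case $f\simeq\psi(e^s)$ with $\psi$ holomorphic on $\C\setminus\{0\}$.

We claim that $f$ is a polynomial. If $\Lambda$ has rank two, a derivative of $f$ is entire and elliptic, and the claim follows. Otherwise the $\wp_\Lambda$ term, if present, is bounded as $|\operatorname{Re}s|\to\infty$. Suppose $\psi$ is not constant. Replacing $x$ by $-x$ if necessary, we may assume it is unbounded at $\infty$. There are then $a_n$ with $\operatorname{Re}a_n\to\infty$, numbers $\lambda_n\ge1$ and numbers $M_n$ such that
\[
\psi(e^{a_n+z/\lambda_n})/M_n\to Ce^z\ne0,\qquad \lambda_n^A+|a_n|^A=o(M_n)\ \text{ for all }A.
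\]
For a pole of order $j$ at $\infty$, take $a_n=n$ and $\lambda_n=j$. For an essential singularity, apply Lemma~\ref{WV} to the entire part of $\psi$ and take $\lambda_n=\nu_n$. Let $x_n$ again have gaps $(a_n,-a_n,0)$. On a small ball near but off the line $s_3=0$, we have $V_3(s_3/\lambda_n)=O(\lambda_n^2)$. There
\[
V(x_n+x/\lambda_n)/M_n\to C\,(e^{s_1}/m_1+e^{-s_2}/m_2),
\]
contradicting (iii) and (\ref{corner}).

So $f$ is a polynomial, and $v_1$ does have poles. All remaining cases are therefore of the form
\begin{equation}
V=\gamma\sum_i\frac{\wp_\Lambda(s_i)}{m_i}+Q,\qquad Q=\sum_i\pi_i(s_i),\quad \pi_i\text{ polynomials}.
\label{wp}
\end{equation}

\subsection{The masses}

The first term of (\ref{wp}) solves (\ref{FE}) for all masses, so we need an obstruction of third order. Take orthonormal coordinates with $s_1=|n_1|s$. Near a generic point of $s=0$,
\[
V=\frac{c}{s^2}+w,\qquad w=\sum_{j\ge0}w_j(t)s^j,\qquad c\ne0 .
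\]

\emph{The symbol of every integral is even in $p_s$ on $s=0$.} Solve (\ref{rec}) by integrating in $s$, starting from the highest power of $p_s$. This shows that $s^{2j}F_j$ is a polynomial in $\log s$ with holomorphic coefficients. Give weight $1$ to $p_s,p_t,1/s$, and weight $0$ to $t,\log s$. The part of $F$ of the top weight $d$ commutes with $p_s^2/2+c/s^2$, so it is even in $p_s$ by (iv). Its part of degree $d$ in the momenta is $K|_{s=0}$. In particular $P$ is even in $p_s$.

\emph{The formal action.} For generic $\eta=(\eta_s,\eta_t)$, solve
\[
T+\varepsilon V=|\eta|^2/2,\qquad \sum_j\varepsilon^jF_j=P(\eta)
\]
for $p$ as a power series in $\varepsilon$ starting at $\eta$. The Jacobian is $\eta_sB$, where $B=P_{\eta_t}-\rho P_{\eta_s}\not\equiv0$ and $\rho=\eta_t/\eta_s$. Note that $B$ is even in $\eta_s$. The two functions commute, so the solution is a gradient, $p=\eta+\sum\varepsilon^j\nabla S_j$. Writing now $X=\eta\cdot\partial_x$,
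\[
XS_1=-V,\qquad XS_2=-\tfrac12\nabla S_1\cdot\nabla S_1,\qquad XS_3=-\nabla S_1\cdot\nabla S_2 .
\]
Moreover, $F_j(x,\eta)+\nabla P(\eta)\cdot\nabla S_j$ is a polynomial in the $\nabla S_i$ and the coefficients of the $F_i$ with $i<j$.

The vector $\nabla S_1+\sum V_in_i/(n_i\cdot\eta)$ is annihilated by $X$. It is rational in $\eta$, with a denominator independent of $x$. By (i),
\begin{equation}
\nabla S_1=-\sum_i\frac{V_i\,n_i}{n_i\cdot\eta}+\text{a polynomial in }x .
\label{S1}
\end{equation}
Put $t_*=t-\rho s$. At fixed $t_*$ we have $X=\eta_s\,d/ds$, and we take all expansions and residues in $s$ at fixed $t_*$. Write $\partial_sS_1=-c/(\eta_ss^2)+\sum_{j\ge0}y_js^j$. The equation $X\nabla S_1=-\nabla V$ gives $y_1=-w_1/\eta_s$.

Suppose that $\nabla S_i$ and $F_i$ are meromorphic for $i<j$. Then $S_j=\ell_j(t_*)\log s+{}$a meromorphic function, with $\ell_j=\res(XS_j)/\eta_s$. Continuation around $s=0$ changes $F$ by an integral whose part of the highest possible degree $d-2j$ is
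\begin{equation}
-2\pi i\,B\,\ell_j'(t_*).
\label{mono}
\end{equation}
For $j=2$ we find $\ell_2=cy_1/\eta_s^2=-cw_1(t_*)/\eta_s^3$. So (\ref{mono}) is odd in $\eta_s$ on $s=0$ and must vanish. Thus \emph{$w_1$ is constant}, and $\nabla S_2$ and $F_2$ are meromorphic. For $j=3$, Eq.~(\ref{mono}) and (i) show that \emph{$\ell_3$ is a polynomial}.

\emph{Computation of $\ell_3$.} Let $Y$ be the meromorphic vector with $XY=\nabla S_1$ and components
\[
Y^s=\frac{c}{\eta_s^2s}+\frac1{\eta_s}\sum_{j\ge0}\frac{y_js^{j+1}}{j+1},\qquad Y^t=O(s).
\]
We have $X\nabla S_2=-(\nabla^2S_1)\nabla S_1$, where $\nabla^2$ is the Hessian. Two integrations by parts give
\begin{align*}
\res\nabla S_1\cdot\nabla S_2&=\res\,Y\cdot(\nabla^2S_1)XY=\tfrac12\res\,Y\cdot(\nabla^2V)Y\\
&=\frac{3c^2y_3}{2\eta_s^3}+\frac{3cy_0y_1}{\eta_s^2}+\frac{c^2}{\eta_s^4}(3w_3+\rho w_2').
\end{align*}
The first two terms come from $c/s^2$ and the last from $w$. From $X\nabla S_1=-\nabla V$ we also get $3\eta_sy_3=-3w_3-2\rho w_2'$. Therefore
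\begin{equation}
\ell_3=-\frac{3c}{2\eta_s^5}\,(cw_3-2\eta_sw_1y_0).
\label{l3}
\end{equation}

By (\ref{gram}), $s_2=\tau-m_2s_1/(m_2+m_3)$ and $s_3=-\tau-m_3s_1/(m_2+m_3)$, with $\tau$ proportional to $t$. So the $\wp_\Lambda$ terms of (\ref{wp}) cancel in $w_1$, leaving $w_1=\partial_sQ|_{s=0}$. Equations (\ref{wp}) and (\ref{S1}) give
\[
w_3\simeq c_1(m_3^2-m_2^2)\,\wp_\Lambda'''(\tau),\qquad
y_0\simeq c_2\Big(\frac1{n_2\cdot\eta}+\frac1{n_3\cdot\eta}\Big)\wp_\Lambda(\tau),\qquad c_1c_2\ne0 .
\]
The poles of $\wp_\Lambda'''$ and $\wp_\Lambda$ have different orders. So (\ref{l3}) is a polynomial only if $m_2=m_3$ and $w_1=0$. The same argument applies to every line $s_i=a$ with $a\in\Lambda$. Hence the masses are equal, and $n_i\cdot\nabla Q=0$ on all these lines. If $\Lambda\ne\{0\}$ there are infinitely many such lines in each direction, so $Q$ is constant. This is case (W).

Let $\Lambda=\{0\}$. The conditions on the three lines remove the linear part of $Q$. For a homogeneous part $\sum c_is_i^e$ with $e\ge2$, they read $c_i=(-1)^ec_j$ for $i\ne j$. So $Q$ is a combination of the sums $\sum_is_i^e$ with $e$ even. Let $e$ be the degree of $Q$. By dilation and (iii), $\sum_is_i^e$ has an extra integral if $e>0$.

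For $e\ge6$ this contradicts Yoshida's theorem \cite{Yoshida}. That theorem applies to a planar potential $W$, homogeneous of degree $e\ge3$, and a point $x_0\ne0$ with $\nabla W(x_0)=x_0$. It excludes a second analytic integral if the transverse eigenvalue of $\nabla^2W(x_0)$ lies in $(1,e-1)$. On the line $s_3=0$ our Hessian is proportional to $ds_1^2+ds_2^2$, and the metric is proportional to $\sum ds_i^2$. The radial direction $(1,-1,0)$ has eigenvalue $e-1$. The transverse direction $(1,1,-2)$ then has eigenvalue $(e-1)/3$, which is in the excluded range.

For $e=4$, $Q$ is a function of $|x|$, and separation in polar coordinates gives an integral with symbol $J^2$. The symbols $|p|^2,P,J^2$ are algebraically independent. So the space of integrals of degree at most $D$ has dimension at least $\text{const}\cdot D^3$, and by (iii) the same holds for the potential $|x|^4$. But nonresonant tori of $|x|^4$ are dense, since its apsidal angle is analytic and, by Bertrand's theorem, not constant. Its integrals are thus rotation invariant. Their symbols are polynomials in $|p|^2$ and $J$, which gives dimension $O(D^2)$, a contradiction.

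So $e\le2$, which is case (C). Theorem~\ref{th1} is proved.

\section{Walls with a hard limit}
\label{sec:hard}

\subsection{Walls of infinite height}

In cases (a) and (b) of Theorem~\ref{th2} we show that every symbol is constant, by following one collision at high energy.

Take orthonormal coordinates with $s$ increasing along $n_1$, and write $U(s)$ for $V_1$, normalized by $U(0)=0$. Choose the origin and $\delta_0>0$ so that $\nabla(V_2+V_3)$ is bounded on the strip $-r_\infty<s\le0$, $|t|\le\delta_0$. In case (a) the line $s=-r_\infty$ is the side $s_1=0$. In case (b) $r_\infty=\infty$, and the bound holds because $s_2,s_3\to+\infty$ along the strip.

Since $U(-r)/r\to+\infty$ as $r\to r_\infty$, there are $r_n\to r_\infty$ at which this ratio attains its maximum over $(0,r_n]$. Put $E_n=U(-r_n)$. For $-r_n\le s\le0$,
\[
E_n(s+r_n)/r_n\le E_n-U(s)\le E_n+\text{const}.
\]
Consequently
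\[
\tau_n:=\int_{-r_n}^0\frac{ds}{\sqrt{2(E_n-U)}}=\frac{l_n}{\sqrt{2E_n}}\to0,\qquad (1-o(1))\,r_n\le l_n\le2r_n .
\]

Start an orbit at $(-r_n,t_0)$ with momentum $(0,\delta/\tau_n)$, where $|t_0|+|\delta|<\delta_0$. Inside the strip, $p_s^2/2=(E_n-U)(1+O(r_n/E_n))$, and $p_t$ changes by $O(\tau_n)$. Forward and backward in time, the orbit therefore reaches $s=0$ at $t_\pm=t_0\pm\delta+o(1)$, with momenta $\sqrt{2E_n}\,[(\pm1,\delta/l_n)+O(r_n/E_n)]$. Conservation of $F$ gives
\begin{equation}
K(0,t_+;1,\delta/l_n)-K(0,t_-;-1,\delta/l_n)=O(r_n/E_n).
\label{bounce}
\end{equation}

In case (a), $l_n\to l\ge r_\infty$ along a subsequence. As $K$ is constant along straight lines, (\ref{bounce}) gives $K(-l,t_0;1,\delta/l)=K(-l,t_0;-1,\delta/l)$. So the polynomial $K$ is invariant under reflection in the line $s=-l$, which lies on or outside the side. The three sides give three such lines, and they bound a triangle. Thus $K$ is an integral of a hard triangular billiard and is independent of $x$ (see \cite{Smirnov} for polytopes). Directly: the commutator of rotations about two vertices is a nontrivial translation, conjugation gives an independent one, and a polynomial with two independent periods is constant. Theorem~\ref{th1} now applies. Each $V_i$ has a pole at $0$, so $b_i\in\Lambda$ and $0\ne L\in\Lambda$. This excludes (T) and (C) and proves (a).

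In case (b), $l_n\to\infty$ and the right side of (\ref{bounce}) is $O(l_n^{-N})$ for all $N$. Write $K|_{s=0}=\sum K_j(t)p_s^{d-j}p_t^j$. We show by induction that $K_j$ is constant, and zero if $d-j$ is odd. If this holds below $j$, those terms cancel in (\ref{bounce}). Multiplying by $l_n^j$ and letting $n\to\infty$ gives
\[
K_j(t_0+\delta)=(-1)^{d-j}K_j(t_0-\delta)
\]
for all small $t_0$ and $\delta\ne0$, which is the claim for $j$. Together with $XK=0$, this makes $K$ independent of $x$. The potentials (W) and (C) do not satisfy the growth condition, so Theorem~\ref{th1} proves (b).

\subsection{Walls of finite height}

In case (c), suppose there is an extra integral with symbol $K=\sum_{j\le m}J^jP_j(p)$, where $P=P_m\ne0$. Equation (\ref{obs}) remains true for the pair $\sigma^mK(x/\sigma,p)$ and $Z(x/\sigma,p)$. Take the hard limit $\sigma\to0$. Then $v_i$ converges boundedly, almost everywhere, to a step function of $n_i\cdot x$ with a jump $g_i\ne0$. If $Z_0$ is the corresponding limit of $Z$, then in tempered distributions
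\begin{equation}
\mathcal S\big(\Pi^M\{J^mP,Z_0\}\big)=0 .
\label{hardobs}
\end{equation}

Take the Fourier transform in $x$. For the step functions, $D_iD_j(v_iv_j)=-|\kappa|g_ig_j\delta(x)$. So $\widehat Z_0(\xi,p)$ is smooth off the three lines $\R n_i$. On the set $p=(\cos\theta,\sin\theta)$, $\xi=rp^\perp$, with $r>0$ and $\Pi(p)\ne0$, it equals
\[
\frac{z(\theta)}{r^2},\qquad
z(\theta)=|\kappa|\,\frac{g_2g_3\omega_1^2+g_3g_1\omega_2^2+g_1g_2\omega_3^2}{\Pi^2}.
\]
The three forms $\omega_i^2$ are linearly independent, so the numerator is a nonzero quadratic form. It cannot vanish in all three wall directions. Hence $z$ is unbounded.

By homogeneity in $p$, Eq.~(\ref{hardobs}) says that the transform of
\[
\{J^mP,Z_0\}=J^m\{P,Z_0\}+mJ^{m-1}P\{J,Z_0\}
\]
vanishes on this set. There, multiplication by $J$ acts as $i\partial_r$, the operator $\{P,\cdot\}$ acts as multiplication by $irP_\theta$, and $\{J,\cdot\}$ acts as $-\partial_\theta$. For $m=0$ we get $P_\theta z=0$, so $K$ is a multiple of $|p|^d$, a contradiction. For $m\ge1$,
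\[
0=(i\partial_r)^m\frac{iP_\theta z}{r}-m(i\partial_r)^{m-1}\frac{Pz_\theta}{r^2}
=\frac{(-i)^{m-1}m!}{r^{m+1}}\,(P_\theta z-mPz_\theta).
\]
Thus $P=Cz^m$ with $C\ne0$, first on an arc and then on the whole circle by analyticity. But $P$ is bounded on the circle and $z$ is not. This completes the proof of Theorem~\ref{th2}.

\section{Conclusions}
\label{sec:con}

For polynomial integrals of every degree, the picture suggested by the simulations of \cite{OEB} is now proved. Walls of finite height are never integrable, even with equal masses. Among steep analytic walls, only the Toda ring with equal masses and equal softness is integrable. For impenetrable particles, the only integrable rings are the equal-mass elliptic Calogero--Moser systems and their trigonometric limit. None of these statements needs small softness or nearly equal masses.

The results concern integrals that are polynomial in the momenta, and they do not by themselves prove chaos. Polynomial pair potentials are not covered. Outside the classes of Theorem~\ref{th2}, the assumption of a constant symbol cannot simply be dropped: three inverse-square walls through one point separate in polar coordinates for all masses.

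\end{document}
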